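# Strong approximation of loop-erased random walk by SLE₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple loop-erased random walk on $n^{-1}\mathbb Z^2$ with radial SLE$_2$ so that the driving terms are within $n^{-1/2+o(1)}$ of each other, uniformly over simply connected domains. The exponent $1/2$ is best possible. In every simply connected domain of finite area, we deduce that the entire paths, parameterized by capacity, are within $n^{-1/4+o(1)}$ with high probability, and at Prokhorov distance at most $n^{-1/6+o(1)}$. The earlier exponents were $1/24$ for the driving terms and $1/984$ for the paths, the latter for stopped curves in smooth domains. The main tool is a strong approximation theorem for processes whose increments are conditionally almost Gaussian on every scale.

## 1. Introduction, motivation and results

### 1.1. Introduction

Loewner's equation encodes a growing planar curve by a function with values in the circle, its driving term. Lawler, Schramm and Werner [LSW] used this encoding to prove that loop-erased random walk (LERW) converges to radial SLE$_2$. Schramm [S] asked how fast such convergence is. A good answer would do for LERW what the coupling of Komlós, Major and Tusnády [KMT] does for simple random walk: it would make continuum computations available on mesoscopic scales.

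For mesh $1/n$, Beneš, Johansson Viklund and Kozdron [BJK] proved that the driving terms converge at rate $n^{-1/24+o(1)}$. Johansson Viklund [JV, Theorem 4.3] deduced the rate $n^{-1/984+o(1)}$ for the paths. His theorem assumes a $C^{1+\alpha}$ boundary and holds up to a bounded stopping time.

In this paper we find the optimal uniform exponent for the driving terms and raise the path exponent to $1/6$. We also remove both the boundary regularity and the stopping time.

### 1.2. Overview, results and related work

Throughout, $D$ is a simply connected domain containing $0$, with $\operatorname{dist}(0,\partial D)=1$ and area $|D|$. Remove from $\mathbb C$ the closed faces of $n^{-1}\mathbb Z^2$ that meet $\partial D$, and let $D_n$ be the component of $0$. Let $\psi$ and $\psi_n$ map $D$ and $D_n$ conformally onto the unit disk $\mathbb D$, fixing $0$ with positive derivative.

Let $\gamma_n$ be the time-reversal of LERW from $0$ to $\partial D_n$, with driving term $W_n$. Let $\gamma$ be radial SLE$_2$ in $D$, driven by $W(t)=e^{iB(2t)}$, where $B$ is a Brownian motion and $W(0)$ is uniform. Both curves are parameterized by capacity, $0\le t<\infty$.

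**Theorem 1.1.** *For every $a>0$ there are $c$ and $n_0$, depending only on $a$, with the following property. If $|D|<\infty$ and $n\ge n_0$, there is a coupling such that for all $\rho>0$,*
$$\mathbb P\Big\{\sup_{t\ge0}|\gamma_n(t)-\gamma(t)|>\rho\Big\}\le c\,|D|\,n^{-1/2+a}\rho^{-2}+n^{-1}.$$
*In particular, if $m<1/6$ and $n$ is large, we can arrange that $\mathbb P\{\sup_t|\gamma_n(t)-\gamma(t)|>n^{-m}\}<n^{-m}$.*

For bounded $D$ it follows that the mean square of the supremum distance is at most $n^{-1/2+o(1)}$.

**Theorem 1.2.** *For all $a,b>0$ there is $n_0(a,b)$ such that for every $D$ and $n\ge n_0$ there is a coupling with*
$$\mathbb P\big\{|W_n(t)-W(t)|\le n^{-1/2+a}e^{t/2}\text{ for all }t\ge0\big\}\ge1-n^{-b}.$$
*The exponent $1/2$ cannot be improved. For $D=2\mathbb D\setminus[1,2)$ there is $c>0$ such that, for large $n$, every coupling has $\mathbb P\{|W_n(0)-W(0)|\ge cn^{-1/2}\}\ge cn^{-1/2}$.*

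The theorem in [JV] is stated for the images in $\mathbb D$. In that form our result reads as follows.

**Corollary 1.3.** *Let $m<1/6$ if $D$ is a Jordan domain with $C^{1+\alpha}$ boundary, and $m<1/10$ if we only assume $|D|<\infty$. For large $n$ there is a coupling with*
$$\mathbb P\Big\{\sup_{t\ge0}|\psi_n(\gamma_n(t))-\psi(\gamma(t))|>n^{-m}\Big\}<n^{-m}.$$

We do not prove that the path exponents are optimal, and we do not expect them to be. The optimal Hölder exponent of SLE$_2$ in this parameterization is about $0.26$ [JVL]. This suggests that going much beyond $n^{-1/4}$ requires more than a uniform bound on $W_n-W$.

The proof has three parts.

1. The Poisson kernel observable of [LSW] is approximated with error $n^{-1/2}\log n$ (Appendix A). From this we derive a conditional central limit theorem for the driving term on every scale (Section 4.2).
2. Such one-dimensional estimates imply a coupling of paths with essentially the same error (Section 3). This replaces the Skorokhod embedding used in [LSW] and [BJK].
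3. As in [JV], we compare the curves through interior points near their tips. The distance to the tip is controlled by one supermartingale, the integral of the observable over the domain (Sections 2 and 4.4). This replaces the tip structure modulus and the SLE derivative estimates of [JV].

Binder and Richards [BR] extended the method of [JV] to other models. For LERW they obtain a power rate in $\mathbb D$, and in $D$ itself when $D$ is a Hölder domain. It holds up to a stopping time as in [JV], with an exponent that depends on a crossing estimate. Lawler and Viklund obtained an unspecified power for chordal LERW [LV1] and a logarithmic rate in the natural parameterization [LV2].

Several of our tools have precedents. Proposition 2.1 is a variant of the stability estimates in [JV] and [JVRW]. Yuan [Y] bounds derivatives at the tip through conformal radii along the forward flow. Section 3 combines Lindeberg's replacement method for martingales, as in [Bo], with Föllmer's drift, which is commonly used to prove transport inequalities on Wiener space. Lemma 4.4 uses the dyadic argument of the stochastic sewing lemma [Le].

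## 2. Preliminaries and the deterministic Loewner equation

### 2.1. Preliminaries

Constants $c$ may change from line to line and never depend on $n$ or, unless stated, on $D$. Let $\Omega\ni0$ be simply connected, with $R=\operatorname{dist}(0,\partial\Omega)$ and normalized map $\psi_\Omega:\Omega\to\mathbb D$. Koebe's theorems and the Beurling estimate give
$$\operatorname{dist}(z,\partial\Omega)\ge \tfrac{R}{16}(1-|\psi_\Omega(z)|)^2,\qquad \operatorname{diam}\psi_\Omega(E)\le c\,(\operatorname{diam}E/R)^{1/2},\tag{2.1}$$
where $E$ is any curve in $\Omega$, possibly ending on $\partial\Omega$.

Put $\varphi_n=\psi\circ\psi_n^{-1}$. By (2.1), $\varphi_n(\mathbb D)$ contains the disk of radius $1-cn^{-1/2}$. We apply the Schwarz lemma to $\varphi_n$ and its inverse, and then estimate the conjugate function. This gives
$$-cn^{-1/2}\le\log\Big|\frac{\varphi_n(\zeta)}\zeta\Big|\le0,\qquad |\varphi_n(\zeta)-\zeta|\le cn^{-1/2}\log\frac2{1-|\zeta|}.\tag{2.2}$$

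### 2.2. Loewner equations

Write
$$V(\zeta,w)=\zeta\,\frac{w+\zeta}{w-\zeta},\qquad P(\zeta,w)=\frac{1-|\zeta|^2}{|w-\zeta|^2}.$$
A Loewner chain driven by $W$ is a family of conformal maps $F_t:\mathbb D\to D_t$, fixing $0$, with $\partial_tF_t=-F_t'\,V(\cdot,W_t)$. For fixed $z\in D_t$, the point $\zeta_t=F_t^{-1}(z)$ solves $\dot\zeta_t=V(\zeta_t,W_t)$. Define the Poisson kernel and the conformal radius
$$\lambda_t(z)=P(\zeta_t,W_t),\qquad r_t(z)=(1-|\zeta_t|^2)|F_t'(\zeta_t)|.$$
Differentiation gives
$$\partial_t\log|\zeta_t|=\lambda_t(z),\qquad \partial_t\log r_t(z)=-\lambda_t(z)^2.\tag{2.3}$$

Our measure of regularity is the area integral
$$A_t=\int_{D_t}\lambda_t(z)\,dA(z).$$
Harnack's inequality in the disk of radius $r_t(z)/8$ about $z$ shows that
$$r_t(z)^2\lambda_t(z)\le cA_t.\tag{2.4}$$
In particular, $|F_t'((1-y)W_t)|\le c\sqrt{A_t/y}$. So if $A_t<\infty$, the radial limit $\gamma(t)$ of $F_t$ at $W_t$ exists, and
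$$|\gamma(t)-F_t((1-y)W_t)|\le c\sqrt{yA_t},\qquad 0<y\le1.\tag{2.5}$$

### 2.3. Distance between Loewner chains

**Proposition 2.1.** *Let $F,\hat F$ be Loewner chains driven by $W,\hat W$, with $|W_t-\hat W_t|\le\varepsilon_t$, where $\varepsilon_t>0$ is nondecreasing. Assume $\hat F_0=F_0\circ\varphi$, where $|\varphi(\zeta)-\zeta|\le\varepsilon_0$ for $|\zeta|\le1-\varepsilon_0$. If $y:=4\varepsilon_s\le1/2$, then*
$$|\hat F_s((1-y)W_s)-F_s((1-y)W_s)|\le c\log(1/y)\sup_{0\le t\le u\le s}\sqrt{\varepsilon_tA_u}.$$
*Here $A_u$ refers to the chain $F$ only.*

*Proof.* Let $z=F_s((1-y)W_s)$ and $\zeta_t=F_t^{-1}(z)$. Then $Y_t:=1-|\zeta_t|\ge y$ for $t\le s$. With $\mu_t=|\zeta_t|/|W_t-\zeta_t|^2$, (2.3) gives $\mu_t\le-\dot Y_t/Y_t$. Therefore
$$\int_0^s\mu_t\,dt\le\log\frac1y,\qquad\int_0^s\frac{\mu_t}{Y_t}\,dt\le\frac1y.\tag{2.6}$$
Set
$$E_t(\zeta)=V(\zeta,W_t)-V(\zeta,\hat W_t)=\frac{2\zeta^2(\hat W_t-W_t)}{(W_t-\zeta)(\hat W_t-\zeta)}.$$
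Since $\varepsilon_t\le Y_t/4$, we have $|E_t(\zeta_t)|\le c\varepsilon_t\mu_t$ and $|E_t'(\zeta_t)|\le c\varepsilon_t\mu_t/Y_t$. With all functions evaluated at $\zeta_t$, the Loewner equation gives
$$\frac d{dt}\hat F_t=\hat F_t'E_t,\qquad\frac d{dt}\log\frac{\hat F_t'}{F_t'}=\frac{\hat F_t''}{\hat F_t'}E_t+E_t'.$$

By the distortion theorem, $|\hat F_t''/\hat F_t'|\le c/Y_t$. At time $0$, the same theorem and the Schwarz–Pick lemma give $|\hat F_0'|\le c|F_0'|$ and $|\hat F_0-F_0|\le c\varepsilon_0|F_0'|$. The second equation and (2.6) now yield $|\hat F_t'|\le c|F_t'|$ for all $t\le s$. The first equation then yields
$$|\hat F_s(\zeta_s)-z|\le c\log(1/y)\sup_{t\le s}\varepsilon_t\,r_t(z)/Y_t.\tag{2.7}$$

We claim that for each $t\le s$ there is $u\in[t,s]$ with $r_u\ge r_t/2$ and $\lambda_u\ge1/(6Y_t)$. If $Y_t\ge1/2$, take $u=t$, since $\lambda_t\ge1/3$. If $r_s\ge r_t/2$, take $u=s$, since $\lambda_s\ge1/y$. Otherwise choose $t'$ with $r_{t'}=r_t/2$. By (2.3),
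$$\log2=\int_t^{t'}\lambda_u^2\,du\le\max_{[t,t']}\lambda\cdot\log\frac1{|\zeta_t|}\le2Y_t\max_{[t,t']}\lambda,$$
which proves the claim.

By (2.4), $r_t^2\le cY_tA_u$. Since $\varepsilon_t\le Y_t$, we get $\varepsilon_tr_t/Y_t\le c\sqrt{\varepsilon_tA_u}$. Insert this in (2.7). ∎

## 3. A strong approximation theorem

We write $\|\cdot\|$ for the supremum norm and $\mathcal W_p$ for the associated $L^p$ Wasserstein distance between laws of paths. Let $Z$ be standard normal, and put $\|f\|_{C^4}=\max_{j\le4}\|f^{(j)}\|$. For a random continuous path $(\xi_u)_{0\le u\le1}$ with $\xi_0=0$, consider the conditions
$$\mathbb P\{\|\xi\|>x\}\le c_0e^{-x/c_0}\quad\text{for all }x>0,\tag{A}$$
$$|\mathbb Ef(\xi_1)-\mathbb Ef(Z)|\le\theta\|f\|_{C^4}\quad\text{for all }f.\tag{B}$$

**Theorem 3.1.** *Let $0<\varepsilon^2\le S\le1$. Let $(X_t)_{0\le t\le S}$ be continuous and adapted to $\sigma$-fields $\mathcal F_t$, each generated by a countable partition. Suppose that whenever $s\ge\varepsilon^2$ and $t+s\le S$, the conditional law of*
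$$\xi_u=s^{-1/2}(X_{t+su}-X_t)$$
*given $\mathcal F_t$ satisfies (A), and satisfies (B) with $\theta=\varepsilon/\sqrt s$. Then for all $p\ge2$ and $a>0$, the conditional law of $X-X_0$ given $\mathcal F_0$ is within $\mathcal W_p$-distance $c(p,a,c_0)\,\varepsilon^{1-a}$ of Wiener measure.*

In this section constants depend on $p$ and $c_0$. By (A), we may assume that $\varepsilon$ is small.

### 3.1. Moving a path while controlling its endpoint

**Lemma 3.2.** *Let the random path $\omega$ on $[0,\tau]$ have density $q>0$ with respect to Wiener measure, and let $q_0$ be the density of $\omega_\tau$ with respect to $N(0,\tau)$. There is a coupling with a Brownian motion $\beta$ such that for $0<x\le1$,*
$$\mathbb P\{\|\omega-\beta\|>x\sqrt\tau\}\le c\,\frac{\|q-1\|_p^p}{x^p},\qquad\mathbb P\{|\omega_\tau-\beta_\tau|>x\sqrt\tau\}\le c\,\frac{\|q_0-1\|_p^p}{x^p}.$$
*The norms are taken with respect to the Gaussian measures.*

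*Proof.* By scaling, let $\tau=1$. We use a filtration that reveals the endpoint first. Let $w$ be a Brownian motion on $[0,2]$ under a measure $\mathbb Q$, and set
$$(\Pi w)_t=tw_1+(w_{1+t}-w_1)-t(w_2-w_1),\qquad 0\le t\le1.$$
This is a Brownian motion with endpoint $w_1$. Under $d\mathbb P=q(\Pi w)\,d\mathbb Q$, it has the law of $\omega$.

The continuous martingale $\Lambda_t=\mathbb E_{\mathbb Q}[q(\Pi w)\mid w_{[0,t]}]$ has $\Lambda_0=1$, $\Lambda_1=q_0(w_1)$ and $\Lambda_2=q(\Pi w)$. By Girsanov's theorem, $\tilde w=w-\int\Lambda^{-1}d\langle\Lambda,w\rangle$ is a $\mathbb P$-Brownian motion. Take $\omega=\Pi w$ and $\beta=\Pi\tilde w$.

For $j=1,2$, let $\mathcal E_j$ be the event that $|\Lambda-1|<1/2$ on $[0,j]$. Optional stopping and Doob's inequality give
$$\mathbb P(\mathcal E_j^c)\le\tfrac32\mathbb Q(\mathcal E_j^c)\le c\|\Lambda_j-1\|_p^p.$$
On $\mathcal E_j$ we have $\Lambda_j\le3/2$ and $\sup_{t\le j}|w_t-\tilde w_t|\le3\langle\Lambda\rangle_j^{1/2}$. The Burkholder–Davis–Gundy and Markov inequalities therefore give
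$$\mathbb P\Big\{\sup_{t\le j}|w_t-\tilde w_t|>x\Big\}\le cx^{-p}\|\Lambda_j-1\|_p^p.$$
The cases $j=2$ and $j=1$ give the two claims. ∎

Put $\ell=\log^2(1/\varepsilon)$ and $K=\lceil\ell^2\rceil$. The next lemma shows that a short Brownian continuation can absorb almost all the endpoint error of a coupling.

**Lemma 3.3.** *Let $\xi$ satisfy (A) and (B) with $\theta\ge\varepsilon$, and let its law be within $\mathcal W_p$-distance $\eta\ge\theta$ of Wiener measure. Extend $\xi$ to $[0,1+K]$ by independent Brownian increments. There is a coupling with a Brownian motion $\beta$ such that*
$$\big\|\,\|\xi-\beta\|\,\big\|_p\le c\ell^3\eta,\qquad\|\xi_{1+K}-\beta_{1+K}\|_p\le c\ell^3\theta.$$

*Proof.* Couple $\xi|_{[0,1]}$ optimally with a Brownian motion $b$, and let $b'$ be the independent Brownian motion used in the extension. Set $\bar\xi=\xi_1\mathbf 1_{\{|\xi_1|\le\ell\}}$ and $\Delta=\bar\xi-b_1$. Define
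$$\omega_t=b_t\quad(t\le1),\qquad\omega_{1+t}=b_1+b'_t+t\Delta/K\quad(t\le K).$$
By (A), $\|\xi_1-\bar\xi\|_p\le c\varepsilon$. Hence $\Delta$ and $\|\xi-\omega\|$ are $O(\eta)$ in $L^p$, and $\xi_{1+K}-\omega_{1+K}$ is $O(\varepsilon)$ in $L^p$. We now estimate the densities $q$ and $q_0$ of $\omega$.

By the Cameron–Martin formula, $q$ is a conditional expectation of $e^{uZ-u^2/2}$, where $u=\Delta/\sqrt K$ and $Z=b_K'/\sqrt K$ are independent. Thus
$$\|q-1\|_p^p\le c\,\mathbb E\big[|u|^pe^{2p^2u^2}\big]\le c\eta^p.$$
For the last step, note that $|u|\le2$ when $|b_1|\le\ell$. On the complementary event $|u|\le2|b_1|/\ell$, and the contribution is $O(\varepsilon^p)$.

Next, $\omega_{1+K}=\bar\xi+b_K'$. With $f_z(x)=\exp(zx/K-x^2/(2K))$, the formula for the Gaussian density gives
$$|q_0(z)-1|\le2\,|\mathbb Ef_z(\bar\xi)-\mathbb Ef_z(Z)|.$$
Let $\chi$ be a smooth cutoff equal to $1$ on $[-\ell,\ell]$ and supported in $[-\ell-1,\ell+1]$. Then $\|\chi f_z\|_{C^4}\le ce^{2\ell|z|/K}$. Apply (B) to $\chi f_z$, and bound the truncation errors by (A) and the Cauchy–Schwarz inequality. We obtain
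$$|q_0(z)-1|\le c\,\theta\exp(2\ell|z|/K+z^2/K^2).$$
Since $z$ has variance $K+1$ and $K\ge\ell^2$, this gives $\|q_0-1\|_p\le c\theta$.

Apply Lemma 3.2 with $\tau=1+K$, and let $U=\|\omega-\beta\|/\sqrt\tau$. Integrating the tail bound over $\varepsilon\le x\le1$ gives $\mathbb E(U\wedge1)^p\le c\eta^p\log(1/\varepsilon)$. Gaussian tail bounds give $\mathbb E[U^p;U>\ell]\le c\varepsilon^p$. Hence $\sqrt\tau\,\|U\|_p\le c\ell^3\eta$. The endpoint is treated in the same way, with $\theta$ in place of $\eta$. ∎

### 3.2. Proof of Theorem 3.1

Fix an integer $J$, and put $L=\lceil\varepsilon^{-2/J}\rceil$ and $s_j=SL^{j-J}$. Consider the $\mathcal W_p$-distance between Wiener measure and the conditional law of $(X_{t+u}-X_t)_{u\le s_j}$ given $\mathcal F_t$. Let $\eta_j$ be the larger of $\varepsilon$ and the supremum of this distance over $t$ and over the atoms of $\mathcal F_t$.

For the least $j\ge0$ with $s_j\ge\varepsilon^2$ we have $s_j\le L\varepsilon^2$. So $\eta_j\le c\sqrt L\,\varepsilon$ by (A). From this index on, we claim that
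$$\eta_{j+1}\le c\ell^5L^{1/p}\eta_j+c\ell^3L\varepsilon.\tag{3.1}$$

Split an interval of length $s_{j+1}$ into $L$ blocks of length $s_j$, and condition on the past at its left endpoint. Let $X^i$ follow $X$ during the first $i$ blocks and have independent Brownian increments afterwards. On our interval, $X^L$ is $X$ and $X^0$ is a Brownian motion.

Condition further on the past at the start of block $i$, and apply Lemma 3.3 after Brownian scaling. After block $i+K$, give both paths the same increments. This couples $X^i$ with $X^{i-1}$ so that their difference

- vanishes before block $i$;
- has supremum norm $U_i$, with $\|U_i\|_p\le c\ell^3\eta_j$;
- equals a constant $V_i$ after block $i+K$, with $\|V_i\|_p\le c\ell^3\varepsilon$.

Glue these couplings along their common marginals. At any given time, at most $K+1$ of the differences are in their nonconstant phase. Hence
$$\|X^L-X^0\|\le(K+1)\max_iU_i+\sum_i|V_i|,$$
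which gives (3.1).

Iterating (3.1) and using $L^J\le2^J\varepsilon^{-2}$, we get $\eta_J\le c_J\,\ell^{5J}\varepsilon^{1-2/p-2/J}$. Since $\mathcal W_p$ increases with $p$, the theorem follows on taking $p$ and $J$ large. ∎

## 4. Loop-erased random walk and SLE₂

### 4.1. Definitions and the observable

Let $F_t$ and $\hat F_t$ be the Loewner chains of $\gamma$ and $\gamma_n$, started from $\psi^{-1}$ and $\psi_n^{-1}$. Write $W_n(t)=e^{iX_t}$ with $X$ continuous.

Let $x_0,x_1,\dots$ be the vertices of $\gamma_n$, reached at times $0=t_0<t_1<\cdots$. Put $\mathcal G_k=\sigma(x_0,\dots,x_k)$. Let $k(t)=\min\{k\ge1:t_k\ge t\}$ and $\mathcal F_t=\mathcal G_{k(t)}$.

Fix $a\in(0,1/3)$ and take $n$ large depending on $a$. Put
$$T=(1-a)\log n,\qquad\delta_t=n^{-1/2}e^{t/2}\log n.$$
The domain $D^k=\hat F_{t_k}(\mathbb D)$ has inner radius comparable to $e^{-t_k}$. By [LSW, Lemma 2.1], a small Loewner hull has diameter comparable to the square root of its capacity plus the oscillation of its driving term. Together with (2.1), this shows that for $t_k\le T+3$,
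$$\sqrt{t_{k+1}-t_k}+\operatorname{osc}_{[t_k,t_{k+1}]}X\le cn^{-1/2}e^{t_k/2}=o(\delta_{t_k}).\tag{4.1}$$

For $k\ge1$ and a vertex $v\in D^k$, let $H_k(v)$ be the probability that simple random walk from $v$ leaves $D^k$ at $x_k$. Put $M_k(v)=H_k(v)/H_k(0)$. We set $M_k=0$ at all other vertices, and everywhere once $\gamma_n$ has reached $0$.

The probability that the reversed LERW from $v$ begins with $x_0,\dots,x_k$ equals $H_k(v)$ times a factor that does not depend on $v$; see [LSW, Section 3] and [LL, Chapter 9]. So $M_k(v)$ is a likelihood ratio. It is therefore a nonnegative supermartingale with $\mathbb EM_1(v)\le1$. Moreover, $\mathbb E[M_{k+1}(v)\mid\mathcal G_k]=M_k(v)$ if $v$ is joined to $0$ by a lattice path in $D^k$ containing no neighbor of $x_k$. Indeed, in that case the same next steps are possible for both walks.

The following estimate is proved in Appendix A. A grid domain is a simply connected domain whose boundary consists of lattice edges.

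**Proposition 4.1.** *There is a constant $c$ with the following property. Let $\Omega\ni0$ be a grid domain for $\mathbb Z^2$ with inner radius $R\ge2$. Let $u$ be a boundary vertex, regarded as a prime end. Let $H(v)$ be the probability that simple random walk from $v$ leaves $\Omega$ at $u$, and assume $H(0)>0$.*

*Suppose $Y:=1-|\psi_\Omega(z)|\ge cR^{-1/2}\log R$, and let $v$ be a vertex nearest to $z$. Then $v$ is joined to $0$ by a lattice path at distance at least $2$ from $\partial\Omega$, and*
$$\frac{H(v)}{H(0)}=P(\psi_\Omega(z),\psi_\Omega(u))\Big(1+O\Big(\frac{R^{-1/2}\log R}Y\Big)\Big).$$

In $D^k$, the relative error is $O(\delta_{t_k}/Y)$.

### 4.2. Increments of the driving term

Put $N_{t,t'}=\exp\{t'-t+i(X_{t'}-X_t)\}$. For SLE$_2$, this quantity has mean $1$. The point of the next lemma is the extra factor $r$ in the second bound.

**Lemma 4.2.** *Condition on $\mathcal G_k$, where $k\ge1$ and $t_k\le T+2$. Let $\delta=\delta_{t_k}\le r\le1/10$. Let $\sigma\ge k$ be a stopping time such that $t_\sigma-t_k\le r^2$ and $|X_t-X_{t_k}|\le r$ on $[t_k,t_\sigma]$. Then $N=N_{t_k,t_\sigma}$ satisfies*
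$$|\mathbb E\operatorname{Im}N|\le c\delta,\qquad|\mathbb E\operatorname{Re}N-1|\le c\delta r.$$

*Proof.* Rotate so that $W_n(t_k)=1$. For $k\le j\le\sigma$, put
$$g_j=\hat F_{t_j}^{-1}\circ\hat F_{t_k},\qquad h_j(\zeta)=P(g_j(\zeta),W_n(t_j)),\qquad h=\mathbb Eh_\sigma-h_k.$$
We use the coordinate $w=i(1-\zeta)/(1+\zeta)$ in the upper half-plane. By the Loewner equation, the points with $|w|\ge5r$ stay at distance at least $2r$ from the driving term. So $h$ is bounded and harmonic in this region, and vanishes on its real boundary.

On the semicircle $|w|=5r$, write $Y=1-|\zeta|$. The Loewner equation and (2.3) give $|g_j(\zeta)-W_n(t_j)|\asymp r$ and $1-|g_j(\zeta)|\asymp Y$. Hence $h_j(\zeta)\asymp Y/r^2$.

Suppose $Y$ exceeds a large multiple of $\delta$, and let $v$ be a vertex nearest to $\hat F_{t_k}(\zeta)$. By Proposition 4.1, $M_j(v)=h_j(\zeta)+O(\delta/r^2)$, and $M_{j\wedge\sigma}(v)$ is a bounded martingale. Thus $|h(\zeta)|\le c\delta/r^2$. For smaller $Y$ the same bound is immediate.

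By reflection,
$$h=\sum_{m\ge1}c_m\operatorname{Im}w^{-m},\qquad c_m\in\mathbb R,\quad|c_m|\le c\,\delta\,(5r)^{m-2}.$$
Near $\zeta=0$ we have $w^{-m}=(-i)^m(1+2m\zeta+\cdots)$ and $h_\sigma=1+2\operatorname{Re}(\bar N\zeta)+\cdots$. Comparing constant terms gives $c_1=c_3-c_5+\cdots=O(\delta r)$. Comparing linear terms gives
$$\mathbb E\bar N-1=\sum_{m\ge1}m\,c_m(-i)^{m+1}.$$
The real part involves only odd $m$, and the imaginary part only even $m$. The lemma follows. ∎

From now on, $S=(\log n)^{-6}$.

**Lemma 4.3.** *Let $\delta_t^2\le s\le S$ and $t+s\le T+1$. Conditionally on $\mathcal F_t$,*
$$\mathbb P\Big\{\sup_{u\le s}|X_{t+u}-X_t|>x\sqrt s\Big\}\le ce^{-x/c},\tag{4.2}$$
$$|\mathbb E\operatorname{Im}N_{t,t+s}|\le c\delta_t,\qquad|\mathbb E\operatorname{Re}N_{t,t+s}-1|\le c\,\delta_t\sqrt s\,\log^2n.\tag{4.3}$$

*Proof.* Let $r=C\sqrt s$, with $C$ a large constant. Start at a step $k$ with $k(t)\le k\le k(t+s)$. Let $\sigma$ be the first step by which either time $s$ has elapsed or $X$ has moved by $r$.

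By (4.1), Lemma 4.2 applies with $2r$. It gives
$$\mathbb E[1-\cos(X_{t_\sigma}-X_{t_k})]\le c(s+\delta_tr)\le cCs.$$
If $X$ has moved by $r$, then $|X_{t_\sigma}-X_{t_k}|\ge r/2$. This event therefore has probability at most $c/C\le1/2$. Iterating the bound proves (4.2).

For (4.3), let $k=k(t)$. Let $\sigma$ be the earlier of $k(t+s)$ and the first step by which $X$ has moved by $\sqrt s\log^2n$. Apply Lemma 4.2 with $r=2\sqrt s\log^2n$.

By (4.2), $\sigma=k(t+s)$ outside an event of probability $O(n^{-10})$. In that case, (4.1) shows that the exponents of $N_{t_k,t_\sigma}$ and $N_{t,t+s}$ differ by $O(\delta_t^2)+iO(\delta_t)$. So the imaginary parts differ by $O(\delta_t)$ and the real parts by $O(\delta_tr)$. Both variables are bounded, and (4.3) follows. ∎

**Lemma 4.4.** *Under the assumptions of Lemma 4.3,*
$$\Big|\mathbb E\Big[f\Big(\frac{X_{t+s}-X_t}{\sqrt{2s}}\Big)\,\Big|\,\mathcal F_t\Big]-\mathbb Ef(Z)\Big|\le c\,\frac{\delta_t\log^3n}{\sqrt s}\,\|f\|_{C^4}.$$

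*Proof.* Choose $\varepsilon=c\delta_t\log^2n$ so that, on every subinterval of length $h\ge\varepsilon^2$, the bounds in (4.3) are at most $\varepsilon$ and $\varepsilon\sqrt h$. We may assume that $s\ge\varepsilon^2$ and $\|f\|_{C^4}=1$. Shift time and space so that the interval is $[0,s]$ and $X_0=0$.

Let
$$U(u,x)=\mathbb Ef\Big(\big(x+\sqrt{2(s-u)}\,Z\big)/\sqrt{2s}\Big).$$
Then $\partial_uU=-U_{xx}$, and $|\partial_x^jU|\le s^{-j/2}$ for $j\le4$. We must estimate $\mathbb EU(s,X_s)-U(0,0)$. Define
$$C_u=-(U_{xx}+iU_x)(u,X_u),\qquad\Gamma_{u,v}=\operatorname{Re}[C_u(N_{u,v}-1)].$$

Let $h=v-u\ge\varepsilon^2$ and $x=X_v-X_u$. By (4.2), $x$ is $O(\sqrt h)$ in every $L^p$. Hence, in $L^1$,
$$\operatorname{Im}N_{u,v}=x+O(h^{3/2}),\qquad1-\operatorname{Re}N_{u,v}=x^2/2-h+O(h^2).$$
Taylor's formula now gives
$$\mathbb E\,|U(v,X_v)-U(u,X_u)-\Gamma_{u,v}|\le c(h/s)^{3/2}.$$
Sum this over the dyadic partition of $[0,s]$ whose mesh lies in $[\varepsilon^2,2\varepsilon^2)$. The total error is $O(\varepsilon/\sqrt s)$.

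It remains to estimate the expected sum of the $\Gamma$'s over this partition. Let $[u,v]$ and $[v,w]$ be adjacent intervals of length $h$. Since $N_{u,w}=N_{u,v}N_{v,w}$,
$$\Gamma_{u,v}+\Gamma_{v,w}-\Gamma_{u,w}=\operatorname{Re}[d\,(N_{v,w}-1)],\qquad d=C_v-C_uN_{u,v}.$$
Let a prime denote evaluation at $(v,X_v)$ instead of $(u,X_u)$, and write $N=N_{u,v}$. Then
$$\operatorname{Re}d=-(U_{xx}'-U_{xx})+U_{xx}(\operatorname{Re}N-1)-U_x\operatorname{Im}N,$$
$$\operatorname{Im}d=-(U_x'-U_x-U_{xx}x)+U_{xx}(\operatorname{Im}N-x)+U_x(\operatorname{Re}N-1).$$
So $\mathbb E|\operatorname{Re}d|\le cs^{-3/2}\sqrt h$ and $\mathbb E|\operatorname{Im}d|\le cs^{-3/2}h$.

Conditioning on $\mathcal F_v$ and using (4.3), we get
$$|\mathbb E(\Gamma_{u,v}+\Gamma_{v,w}-\Gamma_{u,w})|\le c\,\varepsilon hs^{-3/2}.$$
Thus each of the $O(\log n)$ dyadic levels contributes $O(\varepsilon/\sqrt s)$. Finally, $|\mathbb E\Gamma_{0,s}|\le2\varepsilon/\sqrt s$ by (4.3). ∎

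### 4.3. Proof of Theorem 1.2

We begin with the starting point.

**Lemma 4.5.** *$W_n(0)$ can be coupled with a uniform point of the circle so that their distance is at most $c\delta_0\log n$.*

*Proof.* Let $\nu$ be the law of $W_n(0)$, and let $y$ be a large multiple of $\delta_0$. Put
$$\Phi(\zeta)=\int\frac{w+\zeta}{w-\zeta}\,d\nu(w)-1.$$
Multiply the estimate of Proposition 4.1 by $H(0)$ and sum over the exit points. This gives $|\operatorname{Re}\Phi(\zeta)|\le c\delta_0/(1-|\zeta|)$ for $|\zeta|\le1-y$. Hence $|\Phi'(\zeta)|\le c\delta_0/(1-|\zeta|)^2$ for $|\zeta|\le1-2y$. Since $\Phi(0)=0$, two integrations show that the primitive of $\Phi(\zeta)/\zeta$ is $O(\delta_0\log n)$ on this disk.

Let $\nu'$ be the measure with density $1+\operatorname{Re}\Phi((1-2y)e^{i\theta})$ relative to the uniform measure. By the bound on the primitive, $\nu'$ gives every arc its normalized length up to $O(\delta_0\log n)$. Its density is bounded, so $\nu$ gives mass $O(y)$ to arcs of length $y$. Therefore, for every arc $I$,
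$$|\nu(I)-\nu'(I)|\le c\int\frac{y\,d\nu(w)}{y+\operatorname{dist}(w,\partial I)}\le cy\log n.$$
The quantile coupling has the required property. ∎

For each integer $m$ with $0\le mS\le T$, Lemmas 4.3 and 4.4 show that Theorem 3.1 applies to $X/\sqrt2$ on $[mS,(m+1)S]$, with $\varepsilon=c\delta_{mS}\log^3n$. Realize these conditional couplings one after another, using independent auxiliary randomness.

Each Brownian piece is independent of $\mathcal F_{mS}$ and of the earlier pieces. We concatenate the pieces, start from the point given by Lemma 4.5, and continue independently after the last block. This defines the Brownian motion $B$.

There are $O(\log^7n)$ blocks. So for any prescribed $p$, the construction gives
$$\Big\|\sup_{t\le T}e^{-t/2}|W_n(t)-W(t)|\Big\|_p\le c(p,a)\,n^{-1/2+a/2}.$$
Take $p>2b/a$ and apply Markov's inequality. For $t\ge T$ the asserted bound exceeds $2$, so there is nothing more to prove.

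For the lower bound, let $D=2\mathbb D\setminus[1,2)$ and $z=1-C/n$. Then $1-|\psi(z)|\asymp\sqrt{C/n}$. For a large constant $C$, (2.2) gives $1-|\psi_n(z)|\ge n^{-1/2}$.

Let $e$ be a boundary edge of $D_n$ at the left end of the removed strip. By scaling, its harmonic measure from $z$ is bounded below. So the arc $\psi_n(e)$ has length at least $cn^{-1/2}$. The point $W_n(0)$ never lies in the interior of this arc, while $W(0)$ lies in its middle third with probability at least $cn^{-1/2}$. ∎

### 4.4. The area supermartingales

Assume now that $|D|<\infty$. Let $A_t$ be the area integral of the SLE$_2$ chain $F_t$, and put
$$\hat A_k=n^{-2}\sum_vM_k(v).$$
Extended by zero, $M_k$ is subharmonic on the whole lattice except at the neighbors of $x_k$. The discrete mean value inequality in the disk of radius $|v-x_k|/2$ about $v$ therefore gives
$$|v-x_k|\le c\sqrt{\hat A_k/M_k(v)}+c/n\qquad\text{whenever }M_k(v)>0.\tag{4.4}$$
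This is the discrete counterpart of (2.5). It requires no information about bottlenecks of the curve.

**Lemma 4.6.** *For $0\le t\le T$ and $x>0$,*
$$\mathbb P\Big\{\sup_{u\ge t}A_u>x\Big\}+\mathbb P\Big\{\sup_{k\ge k(t)}\hat A_k>x\Big\}\le\frac{c\,|D|\,e^{-t/2}}x.$$

*Proof.* By Itô's formula, $\lambda_t(z)$ is a positive local martingale for SLE$_2$. So $A_t$ is a nonnegative supermartingale, and $\mathbb EA_0=|D|$ because $W(0)$ is uniform. By Fatou's lemma it is lower semicontinuous in $t$, so the maximal inequality applies.

By (2.3) and Koebe's growth theorem,
$$\int_t^{t+1}\lambda_u(z)\,du\le-\log|F_t^{-1}(z)|\le c(e^{-t}/|z|)^{1/2}.$$
Integrate over $z$, and recall that $\mathbb EA_u$ is nonincreasing. This gives $\mathbb EA_{t+1}\le c|D|e^{-t/2}$, which proves the first bound.

Similarly, $\hat A_k$ is a nonnegative supermartingale with $\mathbb E\hat A_1\le|D|$. This proves the second bound for bounded $t$. For larger $t$, let $G_k$ be the random walk Green's function of $D^k$. Decomposing paths at their visits to $x_k$ gives
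$$G_{k-1}(0,v)-G_k(0,v)\ge M_k(v)\,[G_{k-1}(0,0)-G_k(0,0)].\tag{4.5}$$
The potential kernel representation of $G_k$ and the discrete Beurling estimate [LL, Chapters 4 and 6] give the standard bounds
$$G_k(0,0)=\tfrac2\pi(\log n-t_k)+O(1),\qquad G_k(0,v)\le c(e^{-t_k}/|v|)^{1/2}\quad(v\ne0).$$

Thus, for a suitable constant $C$, the value $G_k(0,0)$ drops by at least $1$ between steps $k(t-C)$ and $k(t)$. Sum (4.5) over these steps and over $v$. We find that some $k\le k(t)$ has $\hat A_k\le c|D|e^{-t/2}$. The first such $k$ is a stopping time, and the maximal inequality from that time completes the proof. ∎

### 4.5. Proof of Theorem 1.1

Use the coupling of Theorem 1.2 with $b=1$. Put $\varepsilon_t=n^{-1/2+a}e^{t/2}$, and work on the event that $|W_n(t)-W(t)|\le\varepsilon_t$ for all $t$. Let $T'=(1-3a)\log n$ and
$$Q=\sup_{0\le t\le T'}e^{t/2}\Big(\sup_{u\ge t}A_u+\sup_{k\ge k(t)}\hat A_k\Big).$$
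By (2.4), $Q\ge A_0\ge c>0$. Lemma 4.6 and a union bound over integer times give
$$\mathbb P\{Q>x\}\le c\,|D|\,(\log n)/x.\tag{4.6}$$

Let $s\le T'$ and $y=4\varepsilon_s$, so that $y\le4n^{-a/2}$. Set
$$z=F_s((1-y)W(s)),\qquad\hat z=\hat F_s((1-y)W(s)).$$
By (2.2), Proposition 2.1 applies. Together with (2.5), it gives
$$|\gamma(s)-z|+|z-\hat z|\le c\log n\,\sqrt{n^{-1/2+a}Q}.\tag{4.7}$$

To compare $\hat z$ with $\gamma_n(s)$, let $k=k(s)$. Since $\delta_s=o(y)$, (4.1) and the Loewner equation show that $\hat F_{t_k}^{-1}(\hat z)$ is within $y/10$ of $(1-y)W(s)$. They also show that $|W_n(t_k)-W(s)|\le y/3$. By Proposition 4.1, a vertex $v$ nearest to $\hat z$ therefore satisfies $M_k(v)\ge c/y$. Now (4.4) gives
$$|\hat z-\gamma_n(s)|\le c\sqrt{y\hat A_k}+c/n\le c\sqrt{n^{-1/2+a}Q}.\tag{4.8}$$

For $s\ge T'$, use (2.5) with $y=1$ and (4.4) with $v=0$. They give
$$|\gamma(s)|+|\gamma_n(s)|\le c\sqrt{e^{-T'/2}Q}=c\sqrt{n^{-1/2+3a/2}Q}.$$

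Altogether, outside an event of probability $1/n$,
$$\sup_{s\ge0}|\gamma_n(s)-\gamma(s)|\le c\,n^{-1/4+a}\sqrt Q.$$
By (4.6), the theorem holds with $3a$ in place of $a$. Since $a$ is arbitrary, the proof is complete. ∎

## Appendix A. The discrete Poisson kernel

We prove Proposition 4.1. For $z\in\Omega$, write
$$\zeta=\psi_\Omega(z),\qquad Y=1-|\zeta|,\qquad d=\operatorname{dist}(z,\partial\Omega).$$
Rotate the disk so that $\psi_\Omega(u)=1$, and put $\lambda(z)=P(\zeta,1)$.

We start from a special case of [BJK, Theorem 4.1]: if $R$ exceeds a universal constant and $v$ is a vertex with $|v|\le R/2$, then
$$H(v)/H(0)=\lambda(v)\,(1+O(R^{-1/5})).\tag{A.1}$$

**Step 1: chaining.** Let $v$ be a vertex with $Y(v)\ge CR^{-1/2}$, where $C$ is large. Place points at a small fixed hyperbolic spacing along the geodesic from $0$ to $v$, and round them to vertices $v_j$. The numbers $Y(v_j)$ decrease geometrically, and $d(v_j)\ge RY(v_j)^2/16$ by (2.1). This also provides the lattice path required in the proposition.

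Apply (A.1) with each $v_j$ as base point. The errors form a geometric series, so
$$H(v)/H(0)\asymp\lambda(v)\qquad\text{if }Y(v)\ge CR^{-1/2}.\tag{A.2}$$

**Step 2: improving (A.1).** Let $|v|\le R/2$. Let $g$ be the continuum Green's function of $\Omega$, and set
$$f=\tfrac2\pi\big(g(v,\cdot)-\lambda(v)\,g(0,\cdot)\big).$$
As a function of $\zeta$, $f$ extends harmonically across the unit circle and vanishes on it. Its normal derivative vanishes at $\zeta=1$. Hence
$$|f(z)|\le c\,Y|\zeta-1|\qquad\text{for }|z|\ge0.7R.\tag{A.3}$$

Let $\Delta$ be the generator of simple random walk and $\mathfrak a$ its potential kernel. Then $\Delta\mathfrak a=\mathbf 1_0$, and for a constant $k_0$,
$$e(x):=\mathfrak a(x)-\tfrac2\pi\log|x|-k_0=O(|x|^{-2}).$$
Let $\chi_1$ be a smooth cutoff on scale $R$, equal to $1$ on $\{|z|\le0.6R\}$ and supported in $\{|z|\le0.7R\}$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. With $y=2CR^{-1/2}$, define
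$$\phi=\chi(Y/y)\,\big[f-\chi_1\cdot(e(\cdot-v)-\lambda(v)e)\big].$$
The logarithmic singularities at $0$ and $v$ cancel. The function $\phi$ has finite support in $\Omega$, where $H$ is harmonic. Therefore $\sum_zH(z)\Delta\phi(z)=0$.

For a harmonic function, $\Delta$ is bounded by the fourth derivatives. So on $\{|z|\le0.8R\}$,
$$\Delta\phi=-\mathbf 1_v+\lambda(v)\mathbf 1_0+O(R^{-3}).$$
Elsewhere, $\Delta\phi=0$ if $Y<y/2$. If $Y\ge y/2$, then (A.3), the distortion theorem and (2.1) give
$$|\Delta\phi|\le c\,Y|\zeta-1|\,d^{-2}\big(\mathbf 1_{\{Y\le3y\}}+d^{-2}\big)\le c\,Y|\zeta-1|\,d^{-2}(y/Y)^4.$$

By (A.2), $H(z)/H(0)\le cY/|\zeta-1|^2$ at these points. Also $d^{-2}dA(z)\asymp Y^{-2}dA(\zeta)$. Comparing the sum with an integral, we obtain
$$\Big|\frac{H(v)}{H(0)}-\lambda(v)\Big|\le\frac cR+c\int_{Y\ge y/3}\frac{(y/Y)^4}{|\zeta-1|}\,dA(\zeta)\le cR^{-1/2}\log R.$$

**Step 3: chaining again.** Repeat Step 1 with this bound in place of (A.1). The error at $v_j$ is $O(R^{-1/2}\log R/Y(v_j))$, and these errors again sum geometrically. Finally, replacing $z$ by a nearest vertex changes $\lambda$ by a factor $1+O(1/d)$, and $1/d\le cR^{-1/2}/Y$. ∎

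## Appendix B. Mapping to $\mathbb D$

We prove Corollary 1.3. Here constants may depend on $D$.

If $\partial D$ is $C^{1+\alpha}$, then $\psi$ is Lipschitz by Kellogg's theorem. By [JV, Lemma B.1], $|\psi_n-\psi|\le cn^{-1/2}\log n$ on $D_n$. The claim therefore follows from Theorem 1.1.

Now assume only that $|D|<\infty$, and keep the notation of Section 4.5. Let $s\le T'$. The chains $\psi\circ F_t$ and $\psi_n\circ\hat F_t$ both start from the identity. The argument for (4.7) thus bounds $|\psi(\gamma(s))-\psi_n(\hat z)|$ by the same expression, with $Q$ replaced by its analogue for SLE$_2$ in $\mathbb D$. This analogue also satisfies (4.6).

By the maximum principle, $v$ is joined to a neighbor of $x_k$ by a lattice path on which $M_k\ge M_k(v)\ge c/y$. Apply (4.4) to every vertex of this path. It follows that $\hat z$ and $\gamma_n(s)$ are joined in $D_n$ by a curve whose diameter satisfies the bound in (4.8). By (2.1),
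$$|\psi_n(\hat z)-\psi_n(\gamma_n(s))|\le c\,(n^{-1/2+a}Q)^{1/4}.$$

For $s\ge T'$, the Schwarz lemma gives $|\psi(z)|\le|z|$ and $|\psi_n(z)|\le2|z|$, so the bound from Section 4.5 carries over. Hence, for $\rho\le1$, the distance in $\mathbb D$ exceeds $\rho$ with probability at most $cn^{-1/2+3a}\rho^{-4}+n^{-1}$. Take $\rho=n^{-m}$ with $m<1/10$, and let $a$ be small. ∎
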